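\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\let\Re\undefined \let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Hs}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
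\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Orthogonal Harmonic Polynomials on Convex Bodies]{Asymptotics of Orthogonal Harmonic Polynomials\\ on Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the plane, the large-degree behavior of Bergman polynomials is governed by the exterior conformal map. We identify the object that takes over this role for harmonic polynomials orthogonal over a convex body in \(\R^d\), \(d\geq3\). It is the solution of an obstacle problem for plurisubharmonic functions on the complex null cone.

In terms of this solution we determine the exponential growth of the reproducing kernel outside the body, its scaling limit at almost every boundary point, and the limiting distribution of harmonic Fekete points. Neither smoothness nor strict convexity is assumed, so polytopes are included. In contrast to the planar case, the limiting distribution is in general not the harmonic measure, and the boundary kernel is not universal.
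\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}\label{sec:intro}

Let \(D\subset\R^d\) be a convex body, that is, a compact convex set with interior points. Throughout, \(d\geq3\) and \(n\coloneqq d-1\). We write \(\cH_N\) for the space of complex-valued harmonic polynomials of degree at most \(N\). Its dimension satisfies \(m_N\sim 2N^n/n!\). Given a measure \(\mu\) on \(D\), typically a weighted volume measure \(\omega\dd x\), we choose an orthonormal basis \(P_1,\dots,P_{m_N}\) of \(\cH_N\) in \(L^2(\mu)\). These polynomials are the spatial counterparts of the weighted Bergman polynomials. Since there are many of each degree, the canonical object is the reproducing kernel
\[K_N(x,y)\coloneqq\sum_{j=1}^{m_N}P_j(x)\overline{P_j(y)}.\]

For the volume measure on the closed unit ball \(\B\), the \(P_j\) are solid spherical harmonics. If \(a_k\) denotes the dimension of the space of spherical harmonics of degree \(k\), then
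\begin{equation}\label{eq:ball}
K_N(x,x)=\frac1{\abs{\partial\B}}\sum_{k=0}^N(2k+d)\,a_k\abs x^{2k}.
\end{equation}
For a body such as the cube no formula is available. Moreover, the tools of the planar theory disappear: the exterior of \(D\) cannot be mapped conformally to the exterior of a ball, and a product of harmonic polynomials is not harmonic. The purpose of this paper is to determine the leading asymptotics of \(K_N\) for every convex body.

\subsection{Historical Background}
Let \(\phi\) be the exterior conformal map of a smooth Jordan domain in the plane. By the theorems of Carleman \cite{Carleman} and Suetin \cite{Suetin}, the \(N\)-th Bergman polynomial behaves like \(\sqrt{N+1}\,\phi'\phi^N\), multiplied by a Szeg\H o function which accounts for the weight. Hedenmalm and Wennman \cite{HW} refined this to a complete expansion for analytic data. H\"ubner \cite{Huebner} recently obtained finite expansions for boundaries and weights of finite smoothness, and his question of how the domain and the weight enter the asymptotics is our starting point.

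On the level of kernels, the planar theory has three basic conclusions. First, the growth rate outside the domain is the Green function \(\log\abs\phi\). Second, at distance \(1/N\) from a boundary point \(p\) the kernel has a universal scaling limit, in which the domain appears only through the number \(\abs{\phi'(p)}\); see Lubinsky \cite{Lubinsky} and Totik \cite{Totik}. Third, the normalized diagonal of the kernel converges to the harmonic measure \(\abs{\phi'}\abs{\mathrm dz}/2\pi\), which also describes the distribution of Fekete points. That \(\phi\) governs planar harmonic polynomials as well goes back to Walsh \cite{Walsh}.

In higher dimensions, the growth of harmonic polynomials bounded on a compact set was studied by Siciak \cite{Siciak}, geometric rates of approximation by Bagby and Levenberg \cite{BL}, and a harmonic transfinite diameter by Skiba and Zakharyuta \cite{SZ}. Marzo and Ortega-Cerd\`a \cite{MO} proved equidistribution of Fekete points on the sphere, which settles that question for balls and, by an affine change of variables, for ellipsoids. Kernels built from harmonic polynomials are a main theme of the recent memoir of Ando, Kang, Miyanishi and Putinar \cite{AKMP}. There, boundary scaling laws are proved for Steklov spectral projectors and exact kernels are given for the ball, while polynomial kernel asymptotics are the subject of conjectures \cite[Ch.~16]{AKMP}. We are not aware of an earlier version of any of the three planar conclusions for general convex bodies, even with analytic boundary.

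\subsection{Main Results}
We extend the Euclidean scalar product bilinearly to \(\C^d\). The exponential \(e^{\zeta\cdot x}\), \(\zeta\neq0\), is harmonic precisely when \(\zeta\) belongs to the \emph{null cone}
\[Q\coloneqq\{\zeta\in\C^d\setminus\{0\}:\zeta\cdot\zeta=0\},\]
a connected complex manifold of dimension \(n\). Let \(H_D(\zeta)\coloneqq\max_{x\in D}\Re(\zeta\cdot x)\). We call a plurisubharmonic function \(v\) on \(Q\) a \emph{competitor} for \(D\) if \(v\leq H_D\) and \(v(\zeta)\leq\log\abs\zeta+\mathcal O(1)\) as \(\zeta\to0\). Our substitute for the conformal map is the envelope
\begin{equation}\label{eq:envelope}
u_D\coloneqq\sup\{v: v\text{ is a competitor for }D\}.
\end{equation}

A finite positive measure \(\mu\) on \(D\) will be called a \emph{Bernstein--Markov measure} if \(\max_D\abs h\leq e^{\mathrm o(N)}\norm h_{L^2(\mu)}\), uniformly for \(h\in\cH_N\). By the maximum principle and \eqref{eq:Nikolskii} below, this includes \(\omega\dd x\) for every continuous weight \(\omega\geq0\) on \(D\) which is positive on \(\partial D\).

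The role of the Green function is played by a mountain-pass transform of \(u_D\). Put \(g_D\coloneqq0\) on \(D\), and for \(x\in\R^d\setminus D\) put
\begin{equation}\label{eq:green}
g_D(x)\coloneqq\sup_\gamma\,\inf_{s>0}\,\bigl\{\Re(\gamma(s)\cdot x)-u_D(\gamma(s))\bigr\}.
\end{equation}
Here \(\gamma\) runs over the continuous paths \((0,\infty)\to Q\) such that \(\gamma(s)\to0\) as \(s\to0\) and \(\Re(\gamma(s)\cdot x)-H_D(\gamma(s))\to+\infty\) as \(s\to\infty\).

\begin{maintheorem}\label{thm:A}
Let \(D\) be a convex body and \(\mu\) a Bernstein--Markov measure on \(D\). Then \(g_D\) is finite and continuous on \(\R^d\) and positive outside \(D\). Moreover, locally uniformly on \(\R^d\),
\[\lim_{N\to\infty}\frac1{2N}\log K_N(x,x)=\lim_{N\to\infty}\frac1N\log\,\sup_{0\neq h\in\cH_N}\frac{\abs{h(x)}}{\max_D\abs h}=g_D(x).\]
\end{maintheorem}

We say that \(p\in\partial D\) is \emph{regular} if it lies on the boundary of some ball contained in \(D\). Almost every boundary point, with respect to the surface measure \(\sigma\), is regular \cite{McMullen}. For a polytope, every relative interior point of a facet is regular. At a regular point there is a unique outer unit normal \(\nu\), and to each tangent vector \(\xi\in\nu^\perp\setminus\{0\}\) we associate the null vector
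\[\zeta_\xi\coloneqq\abs\xi\nu+i\xi.\]
For \(R>0\) let \(D_R\coloneqq\{x\in D:\abs{x-p+R\nu}\leq R\}\). The \emph{frequency set} at \(p\) is
\begin{equation}\label{eq:Sp}
S_p\coloneqq\bigl\{\xi\in\nu^\perp\setminus\{0\}: u_{D_R}(\zeta_\xi)<\Re(\zeta_\xi\cdot p)\text{ for all }R>0\bigr\}.
\end{equation}
Together with the origin it forms a bounded star-shaped Borel set. If \(\partial D\) is \(C^2\)-smooth with positive curvature, then \(D_R=D\) for large \(R\), and the condition in \eqref{eq:Sp} simply reads \(u_D(\zeta_\xi)<H_D(\zeta_\xi)\). The following is our central result.

\begin{maintheorem}\label{thm:B}
Let \(D\) be a convex body, \(p\) a regular boundary point, and \(\mu\) a Bernstein--Markov measure on \(D\). Assume that \(\mathrm d\mu=\omega\dd x\) on a neighborhood of \(p\) in \(D\), where \(\omega\) is continuous at \(p\) and \(\omega(p)>0\). Then, locally uniformly for \(a,b\in\R^d\),
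\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac{\omega(p)}{N^d}K_N\Bigl(p+\frac aN,p+\frac bN\Bigr)=\frac1{(2\pi)^n}\int_{S_p}2\abs\xi\,e^{\abs\xi\,\nu\cdot(a+b)+i\xi\cdot(a-b)}\dd\xi.
\end{equation}
\end{maintheorem}

Thus the weight enters only through its value at \(p\), and the body only through \(S_p\). The volumes of the frequency sets define a measure on \(\partial D\),
\[\mathrm d\mu_D(p)\coloneqq\frac{n!}{2(2\pi)^n}\,\abs{S_p}\dd\sigma(p).\]
A \emph{harmonic Fekete set} of degree \(N\) is a set of \(m_N\) points of \(D\) which maximizes \(\abs{\det(P_i(x_j))}\). This notion does not depend on the basis of \(\cH_N\).

\begin{maincorollary}\label{cor:C}
For every convex body \(D\), the measure \(\mu_D\) is a probability measure, and the following statements hold.
\begin{enumerate}
\item[(i)] If \(\omega\dd x\) is a Bernstein--Markov measure and \(\omega\) is continuous and positive at almost every point of \(\partial D\), then \(m_N^{-1}K_N(x,x)\,\omega(x)\dd x\to\mu_D\) weakly.
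\item[(ii)] Let \(X_N\subset D\) be finite sets such that \(\max_D\abs h\leq e^{\mathrm o(N)}\max_{X_N}\abs h\), uniformly for \(h\in\cH_N\). Then for every open set \(U\subset\R^d\),
\[\liminf_{N\to\infty}\frac{\#(X_N\cap U)}{m_N}\geq\mu_D(U).\]
\item[(iii)] The normalized counting measures of harmonic Fekete sets converge weakly to \(\mu_D\).
\end{enumerate}
\end{maincorollary}

We also prove that the limit defining the harmonic transfinite diameter exists for every convex body, and give a formula for it; see Proposition~\ref{prop:diameter}.

The planar theory suggests two guesses: that \(\mu_D\) is the Newtonian equilibrium measure, i.e.\ the normalized harmonic measure seen from infinity, and that the limit \eqref{eq:limit} is always a rescaling of the one for the ball. Both are false.

\begin{maintheorem}\label{thm:D}
Let \(d\geq3\). Among the convex bodies with analytic, positively curved boundary, and arbitrarily close to \(\B\), there are bodies for which \(\mu_D\) is not the Newtonian equilibrium measure, and bodies for which \(S_p\) is not a ball at some point \(p\), even up to a null set.
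\end{maintheorem}

Our results concern the leading order only, and Theorem~\ref{thm:A} gives \(N\)-th root asymptotics rather than strong asymptotics. Convexity is used throughout, and we do not know whether the limits exist for general non-convex domains.

\subsection{Related Work}
The use of the characteristic variety of a differential operator on a convex set is the content of the Ehrenpreis fundamental principle \cite{Ehrenpreis}. Our Proposition~\ref{prop:converse} is a quantitative form of it which keeps track of the degree. Plurisubharmonic envelopes describe Bergman kernels and Fekete points of holomorphic sections by the work of Berman \cite{Berman} and of Berman, Boucksom and Witt Nystr\"om \cite{BBW}. Envelopes with a prescribed logarithmic pole are studied by Ross and Witt Nystr\"om \cite{RW}. The envelope \eqref{eq:envelope} is of the same type, but it lives in frequency space and describes the annihilator of \(\cH_N\).

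For the space of all polynomials, Huang \cite{Huang} recently obtained Paley--Wiener scaling limits at interior points of symmetric convex bodies. Like that work, we prove convergence of kernels by combining a compactness statement with a recovery statement. Recovery is achieved there by products of polynomials, which are not available to us. The dimension count behind Corollary~\ref{cor:C}(ii) follows the idea of Landau \cite{Landau}.

\subsection{Proof Idea and Outline}
If a measure on \(D\) annihilates \(\cH_{N-1}\), then its Laplace transform, restricted to \(Q\), vanishes to order \(N\) at the vertex. Such functions can be multiplied, and their logarithms are, after scaling, competitors in \eqref{eq:envelope}. By duality, \(e^{N\zeta\cdot x}\) lies within \(e^{Nu_D(\zeta)}\) of \(\cH_{N-1}\). In Section~\ref{sec:obstacle} we prove this estimate, together with a converse based on \(L^2\)-methods. Theorem~\ref{thm:A} is derived in Section~\ref{sec:exterior}.

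Near a boundary point, a harmonic function is approximately a superposition of the exponentials \(e^{N\zeta_\xi\cdot x}\), and we have to decide which of them are carried by \(\cH_N\). This is done in Section~\ref{sec:boundary}, where the symmetries of the Laplacian make up for the lack of smoothness and curvature. Complexified rotations about the normal turn a single contact point of the obstacle problem into a lower bound on an open set, and this excludes the frequencies outside \(S_p\). A Kelvin transform with a distant pole bends the boundary at a small cost in degree, and this recovers the frequencies inside \(S_p\), also on flat faces. Section~\ref{sec:equi} contains the proofs of Corollary~\ref{cor:C} and Theorem~\ref{thm:D}.

\subsection{Notation and Conventions}
We write \(\norm f_E\) for the supremum of \(\abs f\) on a set \(E\), and \(B(x,r)\) for the closed ball with center \(x\) and radius \(r\). The letters \(C\) and \(c\) denote positive constants, independent of \(N\), which may change from line to line. A nonzero vector \(\zeta\) lies in \(Q\) if and only if \(\Re\zeta\) and \(\Im\zeta\) are orthogonal and of equal length. In particular \(\abs\zeta=\sqrt2\,\abs{\Re\zeta}\) on \(Q\), and the group \(\R_+\times SO(d)\) of dilations and rotations acts transitively on \(Q\).

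\section{The Obstacle Problem on the Null Cone}\label{sec:obstacle}

\subsection{Polynomial Inequalities}
Let \(P\) be a polynomial of degree at most \(N\), where \(N\geq1\). Chebyshev's growth estimate on lines through an interior point of \(D\), and Markov's inequality for convex bodies \cite{Wilhelmsen}, give
\begin{equation}\label{eq:Markov}
\norm P_{D+\eps\B}\leq e^{CN\sqrt\eps}\norm P_D,\qquad\norm{\nabla P}_D\leq CN^2\norm P_D.
\end{equation}
By the second estimate, \(\abs P\geq\frac12\norm P_D\) on a subset of \(D\) of volume \(cN^{-2d}\). Applying this observation to a small homothetic copy of \(D\) with center of homothety \(x\), we obtain for every \(\eta>0\)
\begin{equation}\label{eq:Nikolskii}
\abs{P(x)}\leq C_\eta N^d\norm P_{L^2(D\cap B(x,\eta))},\qquad x\in D.
\end{equation}
Finally, \eqref{eq:ball} shows that for \(h\in\cH_N\) and \(x,x_0\in\R^d\),
\begin{equation}\label{eq:ballgrowth}
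\abs{h(x)}\leq C_rN^{d/2}\max\{1,\abs{x-x_0}/r\}^N\norm h_{L^2(B(x_0,r))}.
\end{equation}

\subsection{The Envelope}
The following rules are immediate from the definition, since the convex function \(H_{D'}\) is plurisubharmonic. If \(D\subset D'\), then \(u_D\leq u_{D'}\). For any convex bodies \(D,D'\), any \(A\in\R_+\times SO(d)\) and any \(a\in\R^d\),
\begin{equation}\label{eq:rules}
u_{AD+a}(\zeta)=u_D(A^{\mathsf T}\zeta)+\Re(\zeta\cdot a),\qquad u_{D+D'}\geq u_D+H_{D'}.
\end{equation}

\begin{lemma}\label{lem:envelope}
The function \(u_D\) is a competitor for \(D\), and \(u_D(\zeta)=\log\abs\zeta+\mathcal O(1)\) as \(\zeta\to0\). It is locally Lipschitz on \(Q\), and
\begin{equation}\label{eq:Lipschitz}
u_{D+\eps\B}\leq u_D+C\eps(1+\abs\zeta),\qquad\abs{\nabla u_D}\leq C(1+\abs\zeta^{-1}).
\end{equation}
For the unit ball, \(u_\B=1+\log\abs{\Re\zeta}\) if \(\abs{\Re\zeta}\leq1\), and \(u_\B=H_\B=\abs{\Re\zeta}\) otherwise.
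\end{lemma}

\begin{proof}
If \(v\) is a competitor and \(\zeta\in Q\), then \(\tau\mapsto v(\tau\zeta)-\log\abs\tau\) is subharmonic on \(\C\setminus\{0\}\) and bounded above near zero. The maximum principle gives
\begin{equation}\label{eq:line}
u_D(\tau\zeta)\leq\log\abs\tau+\max_{\theta\in\R}H_D(e^{i\theta}\zeta),\qquad0<\abs\tau\leq1.
\end{equation}
The function stated for the ball is a convex increasing function of \(\log\abs\zeta\), and it is a competitor for \(\B\). By \eqref{eq:line} it equals \(u_\B\). Since \(D\) contains a ball, \eqref{eq:rules} and \eqref{eq:line} show that \(u_D=\log\abs\zeta+\mathcal O(1)\) for \(\abs\zeta\leq1\) and \(u_D=\mathcal O(\abs\zeta)\) for \(\abs\zeta\geq1\). The upper semicontinuous regularization of \(u_D\) is therefore a competitor, so it coincides with \(u_D\).

To prove \eqref{eq:Lipschitz} we may assume that \(0\) is an interior point of \(D\). Then \(D+\eps\B\subset(1+C\eps)D\). Taking convex combinations of competitors, we see that \(s\mapsto u_D(s\zeta)=u_{sD}(\zeta)\) is concave. Hence
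\[u_{D+\eps\B}(\zeta)-u_D(\zeta)\leq2C\eps\bigl(u_D(\zeta)-u_D(\zeta/2)\bigr)\leq C'\eps(1+\abs\zeta).\]
Every \(\tilde\zeta\in Q\) near \(\zeta\) has the form \(A\zeta\) with \(A\in\R_+\times SO(d)\) and \(\norm{A-I}\leq C\abs{\tilde\zeta-\zeta}/\abs\zeta\). As \(A^{\mathsf T}D\subset D+C\norm{A-I}\B\), the Lipschitz bound follows from \eqref{eq:rules} and the estimate just proved.
\end{proof}

\subsection{Approximation of Exponentials}

\begin{lemma}\label{lem:direct}
Let \(\vartheta\) be a complex measure with compact support in \(Q\), let \(N\geq1\), and put \(F(x)=\int e^{N\zeta\cdot x}\dd\vartheta(\zeta)\). Then
\[\min_{h\in\cH_{N-1}}\norm{F-h}_D\leq\int e^{Nu_D}\dd\abs\vartheta.\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the left side equals \(\abs{\int F\dd\lambda}\) for a measure \(\lambda\) on \(D\) of total variation at most one which annihilates \(\cH_{N-1}\). Put \(G(\zeta)=\int e^{N\zeta\cdot x}\dd\lambda(x)\). Then \(\abs G\leq e^{NH_D}\). For \(\zeta\in Q\) the polynomials \((\zeta\cdot x)^k\) are harmonic, so \(G=\mathcal O(\abs\zeta^N)\) on \(Q\) near the vertex. Thus \(N^{-1}\log\abs G\) is a competitor, unless \(G\) vanishes on \(Q\). In either case \(\abs G\leq e^{Nu_D}\) on \(Q\), and the claim follows from \(\int F\dd\lambda=\int G\dd\vartheta\).
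\end{proof}

\subsection{A Converse Estimate}
We use two standard results of complex analysis.

\smallskip
\emph{H\"ormander's estimate} \cite[Ch.~5]{Demailly}. Let \(Y\) be an \(n\)-dimensional Stein manifold with a K\"ahler form \(\beta\), not necessarily complete, and let \(\varphi\) be plurisubharmonic with \(i\partial\bar\partial\varphi\geq\beta\). For every \(\bar\partial\)-closed \((n,1)\)-form \(f\) in \(L^2(e^{-\varphi})\) there is an \((n,0)\)-form \(v\) with \(\bar\partial v=f\) and \(\int_Y\abs v_\beta^2e^{-\varphi}\dd V_\beta\leq C_n\int_Y\abs f_\beta^2e^{-\varphi}\dd V_\beta\).

\smallskip
\emph{The Ohsawa--Takegoshi theorem} \cite{OT}, in the form stated in \cite[Thm.~1.1]{Guan}. Let \(\Omega\subset\C^n_w\times\C_s\) be a pseudoconvex domain and \(\varphi\) a plurisubharmonic function on \(\Omega\). Every holomorphic function \(F\in L^2(\Omega\cap\{s=0\},e^{-\varphi})\) has a holomorphic extension \(G\) to \(\Omega\) with
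\[\int_\Omega\frac{\abs G^2e^{-\varphi}}{(1+\abs s^2)^2}\dd V(w,s)\leq C\int_{\Omega\cap\{s=0\}}\abs F^2e^{-\varphi}\dd V(w),\]
where \(C\) is an absolute constant.

\begin{proposition}\label{prop:converse}
There is a constant \(C\), depending only on \(D\), with the following property. Let \(N\geq d\), let \(\lambda\) be a complex measure on \(\R^d\) with finite exponential moments of all orders, and put \(\widehat\lambda(\zeta)=\int e^{N\zeta\cdot x}\dd\lambda(x)\). Let \(\chi\colon Q\to[0,1]\) be locally Lipschitz, with \(\abs{\nabla\chi}\leq L\) and \(\chi=1\) near the vertex. Assume that
\[\abs{\widehat\lambda}\leq Me^{NH_D}\quad\text{on }\{\chi>0\},\qquad\abs{\widehat\lambda}\leq Me^{Nu_D}\quad\text{on }\{0<\chi<1\}.\]
Then
\[\Bigl|\int h\dd\lambda\Bigr|\leq C(1+L)MN^C\norm h_D,\qquad h\in\cH_{N-d}.\]
\end{proposition}

\begin{proof}
Put \(w_1=\zeta_1+i\zeta_2\), \(w_j=\zeta_{j+1}\) for \(2\leq j\leq n\), and \(s=\zeta\cdot\zeta\). The map \(\zeta\mapsto(w,s)\) identifies \(\Omega\coloneqq\{\zeta\in\C^d:w_1\neq0\}\) with the pseudoconvex domain \((\C\setminus\{0\})\times\C^n\), and it identifies the Stein manifold \(Y\coloneqq Q\cap\Omega\) with the section \(\{s=0\}\). Further, \(\mathrm dV(\zeta)=c\abs{w_1}^{-2}\dd V(w,s)\).

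On \(Y\) we consider the form \(\Theta=w_1^{-1}\mathrm dw_1\wedge\dots\wedge\mathrm dw_n\) and the measure \(\mathrm d\mathfrak m=\abs{w_1}^{-2}\dd V(w)\). Up to a constant, \(\Theta\) is the Poincar\'e residue of \(\mathrm d\zeta_1\wedge\dots\wedge\mathrm d\zeta_d/s\), so \(\mathfrak m\) extends to a smooth positive measure on \(Q\). The map \(\zeta\mapsto\tau\zeta\), \(\tau\in\C\setminus\{0\}\), multiplies \(\mathfrak m\) by \(\abs\tau^{2n-2}\). Since \(n\geq2\), it follows that
\[\int_Q(1+\abs\zeta^2)^{2-b}\dd\mathfrak m<\infty,\qquad b\coloneqq d+1.\]

We apply H\"ormander's estimate on \(Y\) to \(f=\widehat\lambda\,\bar\partial\chi\wedge\Theta\), with \(\beta=i\partial\bar\partial\log(1+\abs\zeta^2)\) and \(\varphi=2Nu_D+b\log(1+\abs\zeta^2)\). We have \(\abs{\bar\partial\chi}_\beta\leq CL(1+\abs\zeta^2)\), and \(\bar\partial\chi=0\) almost everywhere outside \(\{0<\chi<1\}\). We thus obtain a function \(E\) on \(Y\) such that \(F\coloneqq\chi\widehat\lambda-E\) is holomorphic and
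\begin{equation}\label{eq:dbar}
\int_Y\abs E^2e^{-2Nu_D}(1+\abs\zeta^2)^{-b}\dd\mathfrak m\leq CL^2M^2.
\end{equation}
Write \(M'=(1+L)M\). As \(u_D\leq H_D\), the first hypothesis gives
\[\int_Y\abs F^2e^{-2NH_D}(1+\abs\zeta^2)^{-b}\dd\mathfrak m\leq CM'^2.\]
The Ohsawa--Takegoshi theorem with the weight \(2NH_D+b\log(1+\abs\zeta^2)+\log\abs{w_1}^2\) now provides a holomorphic extension \(G\) of \(F\) to \(\Omega\) such that
\[\int_\Omega\abs G^2e^{-2NH_D}(1+\abs\zeta^2)^{-b-4}\dd V(\zeta)\leq CM'^2.\]
Being locally square integrable on \(\C^d\), the function \(G\) extends across \(\{w_1=0\}\) to an entire function. The mean value inequality on balls of radius \(1/N\) yields
\[\abs{G(\zeta)}\leq CM'N^d(1+\abs\zeta)^{b+4}e^{NH_D(\zeta)},\qquad\zeta\in\C^d.\]
By the Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{Hormander}, \(G(\zeta)=\langle T,e^{N\zeta\cdot x}\rangle\) for a distribution \(T\) supported in \(D\). At a real frequency \(\eta\), the Fourier transform of \(T\) is bounded by \(CM'N^d(1+\abs\eta)^{b+4}\). Choose a cutoff function \(\theta\) which equals one near \(D\), is supported in \(D+N^{-2}\B\), and has derivatives of order \(j\) bounded by \(C_jN^{2j}\). Parseval's formula and \eqref{eq:Markov} give, for \(h\in\cH_N\),
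\[\abs{\langle T,h\rangle}\leq CM'N^d\norm{\theta h}_{C^{b+d+5}}\leq CM'N^C\norm h_D.\]

It remains to show that \(T\) and \(\lambda\) agree on \(\cH_{N-d}\). The entire function \(\widehat\lambda-G\) equals \(E\) on \(Y\) near the vertex. By \eqref{eq:dbar} and Lemma~\ref{lem:envelope}, it is square integrable against \(\abs\zeta^{-2N}\dd\mathfrak m\) on a small ball about the vertex. This measure is invariant under \(\zeta\mapsto e^{it}\zeta\), so each homogeneous Taylor component of \(\widehat\lambda-G\) is square integrable as well. If the component of degree \(k\) does not vanish on \(Q\), this forces \(\int_0^1\rho^{2k-2N+2n-3}\dd\rho<\infty\), that is, \(k>N-n+1\). Hence \(T\) and \(\lambda\) agree on \((\zeta\cdot x)^k\) for all \(\zeta\in Q\) and \(k\leq N-d\). These polynomials span \(\cH_{N-d}\), because the spherical harmonics of each degree form an irreducible representation of \(SO(d)\).
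\end{proof}

\section{Exterior Asymptotics}\label{sec:exterior}

In this section we write \(M_N(x)\coloneqq\max\{\abs{h(x)}:h\in\cH_N,\ \norm h_D\leq1\}\). If \(x\notin D\), there is a ray in \(Q\) on which \(\Re(\zeta\cdot x)>H_D(\zeta)\). Along this ray, \(\Re(\zeta\cdot x)-u_D(\zeta)\) is positive and tends to infinity at both ends. Therefore \(g_D(x)>0\).

\begin{lemma}\label{lem:extlower}
If \(x\notin D\) and \(0<t<g_D(x)\), then \(M_{N-1}(x)\geq ce^{Nt}\).
\end{lemma}

\begin{proof}
By \eqref{eq:rules} we may assume that \(x=0\). According to \eqref{eq:green}, there is a path \(\gamma\) from the vertex to a point \(\zeta_*\in Q\) such that \(\sup_\gamma u_D<-t\) and \(H_D(\zeta_*)<-t\). By Lemma~\ref{lem:envelope} we may take \(\gamma\) piecewise smooth, starting with a radial segment, and we may fix \(\eps>0\) such that \(u\coloneqq u_{D+\eps\B}\) satisfies \(u<-t\) on \(\gamma\).

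By the Hahn--Banach theorem there is a measure \(\lambda\) on \(D\) of total variation \(M\coloneqq M_{N-1}(0)\) such that \(\int h\dd\lambda=h(0)\) for \(h\in\cH_{N-1}\). Put \(G(\zeta)=\int e^{N\zeta\cdot y}\dd\lambda(y)\). Then \(G(0)=1\), and the homogeneous components of \(G\) of degrees \(1,\dots,N-1\) vanish on \(Q\). Let \(X\) be an element of norm one in the Lie algebra of \(\R_+\times SO(d)\). The vector field \(X\zeta\) is tangent to \(Q\), so \(G_X(\zeta)\coloneqq X\zeta\cdot\nabla G(\zeta)\) is \(\mathcal O(\abs\zeta^N)\) on \(Q\) near the vertex. Moreover, on \(Q\),
\[\abs{G_X}\leq CMN\abs\zeta e^{NH_D}\leq C_\eps Me^{NH_{D+\eps\B}}.\]
The definition of the envelope improves this to \(\abs{G_X}\leq C_\eps Me^{Nu}\). The vectors \(X\zeta\) span the tangent space of \(Q\), and so the differential of \(G|_Q\) is bounded by \(CM\abs\zeta^{-1}e^{Nu}\). Integrating along \(\gamma\), we find
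\[1=G(0)\leq\abs{G(\zeta_*)}+CMe^{-(N-1)t}\int_\gamma\frac{e^{u(\zeta)}}{\abs\zeta}\,\abs{\mathrm d\zeta}\leq CMe^{-Nt},\]
since the last integrand is bounded.
\end{proof}

In view of \eqref{eq:Markov}, the lemma shows in particular that \(g_D\) is finite.

\begin{lemma}\label{lem:extupper}
If \(x\notin D\) and \(t>g_D(x)\), then \(M_{N-d}(x)\leq CN^Ce^{Nt}\).
\end{lemma}

\begin{proof}
The continuous function \(f(\zeta)=\Re(\zeta\cdot x)-u_D(\zeta)\) tends to \(+\infty\) at the vertex. Let \(W\) be the component of \(\{f>t\}\) which contains all points of \(Q\) near the vertex. We claim that
\begin{equation}\label{eq:W}
\Re(\zeta\cdot x)\leq H_D(\zeta)+t,\qquad\zeta\in W.
\end{equation}
If this failed at \(\zeta\), we could join the vertex to \(\zeta\) within \(W\) and continue along the ray through \(\zeta\). Since \(t>0\), the resulting path would be allowed in \eqref{eq:green} and would satisfy \(f>t\) throughout. This contradicts \(t>g_D(x)\).

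Define \(\chi=\min\{1,N(f-t)\}\) on \(W\) and \(\chi=0\) elsewhere. Since \(f=t\) on the boundary of \(W\) in \(Q\), this function is locally Lipschitz. It equals one on a fixed neighborhood of the vertex, so \eqref{eq:Lipschitz} gives \(\abs{\nabla\chi}\leq CN\). Where \(0<\chi<1\), we have \(\abs{e^{N\zeta\cdot x}}\leq e^{Nt+1}e^{Nu_D}\). Together with \eqref{eq:W}, this allows us to apply Proposition~\ref{prop:converse} with \(\lambda=\delta_x\) and \(M=e^{Nt+1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have \(M_N=1\) on \(D\). By the two lemmas, \(N^{-1}\log M_N\to g_D\) pointwise on \(\R^d\). Since \(\cH_N\) is translation invariant, \eqref{eq:Markov} gives \(M_N(x+a)\leq e^{CN\sqrt{\abs a}}M_N(x)\). The functions \(N^{-1}\log M_N\) are thus equicontinuous, so the convergence is locally uniform and \(g_D\) is continuous. Finally, \(K_N(x,x)\) is the maximum of \(\abs{h(x)}^2\) over the unit ball of \(\cH_N\subset L^2(\mu)\), whence
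\[\mu(D)^{-1}M_N(x)^2\leq K_N(x,x)\leq e^{\mathrm o(N)}M_N(x)^2.\qedhere\]
\end{proof}

\section{Boundary Asymptotics}\label{sec:boundary}

For the application to Fekete points we allow the measure to depend on \(N\). We call a sequence \((\mu_N)\) of positive measures on \(D\) \emph{admissible} if
\[\mu_N(D)\leq e^{\mathrm o(N)}\qquad\text{and}\qquad\norm h_D\leq e^{\mathrm o(N)}\norm h_{L^2(\mu_N)}\quad\text{uniformly for }h\in\cH_N.\]
The kernel \(K_N\) then refers to \(\cH_N\subset L^2(\mu_N)\). Theorem~\ref{thm:B} is a special case of the following result.

\begin{theorem}\label{thm:boundary}
Let \(p\) be a regular boundary point and \((\mu_N)\) an admissible sequence. Assume that \(\mathrm d\mu_N=\omega\dd x\) on a fixed neighborhood of \(p\) in \(D\), where \(\omega\) is independent of \(N\), continuous at \(p\), and \(\omega(p)>0\). Then \eqref{eq:limit} holds locally uniformly.
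\end{theorem}

These assumptions are in force throughout the section. We normalize so that \(p=0\), \(\omega(p)=1\) and \(\nu=(0,\dots,0,1)\), and we write \(x=(x',x_d)\) and \(\Hs=\{x_d<0\}\). The balls
\[B_\rho\coloneqq B(-\rho\nu,\rho)=\{\abs x^2+2\rho x_d\leq0\}\quad\text{satisfy}\quad H_{B_\rho}(\zeta)=\rho\,(\abs{\Re\zeta}-\Re\zeta_d).\]
We have \(D\subset\overline\Hs\) and \(D_R=D\cap B_R\). We fix \(r>0\) so small that \(B_r\subset D\), and that \(\mathrm d\mu_N=\omega\dd x\) with \(\omega\geq\frac12\) on \(B_r\).

\subsection{The Limit Space}
By continuity of the envelopes and their monotonicity in \(R\), the set \(S_p\) is a countable intersection of open sets. Since \(0\in D_R\), the function \(s\mapsto u_{D_R}(s\zeta)=u_{sD_R}(\zeta)\) is non-decreasing, so \(sS_p\subset S_p\) for \(0<s\leq1\). Comparison with \(B_r\) shows that \(S_p\subset\{\abs\xi<1/r\}\).

Taking the Fourier transform in \(y'\), one sees that the harmonic functions in \(L^2(\Hs)\) are exactly the functions
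\begin{equation}\label{eq:spectral}
f(y)=\int_{\R^n}\alpha(\xi)e^{\zeta_\xi\cdot y}\dd\xi,\qquad\norm f^2_{L^2(\Hs)}=(2\pi)^n\int_{\R^n}\frac{\abs{\alpha(\xi)}^2}{2\abs\xi}\dd\xi<\infty.
\end{equation}
Let \(\cA_p\) be the closed subspace of those \(f\) for which \(\alpha=0\) almost everywhere outside \(S_p\). Its elements extend harmonically to \(\R^d\), and its reproducing kernel is the right side of \eqref{eq:limit}. For a polynomial \(h\) we use the rescaling
\[h^{[N]}(y)\coloneqq N^{-d/2}h(y/N).\]

\subsection{A Lower Bound Near a Contact Point}
A frequency outside \(S_p\) gives information on an envelope at one point only, whereas Proposition~\ref{prop:converse} requires a lower bound on an open subset of \(Q\). The next lemma bridges this gap.

\begin{lemma}\label{lem:contact}
Let \(\xi_0\in\R^n\setminus S_p\), \(\xi_0\neq0\), and let \(t>1\). Then there is \(\rho\in(0,r]\) such that \(u_D\geq H_{B_\rho}\) on a neighborhood of \(\zeta_{t\xi_0}\) in \(Q\).
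\end{lemma}

\begin{proof}
Put \(\zeta^0=\zeta_{\xi_0}\). By \eqref{eq:Sp} there is \(R\geq r\) such that \(E\coloneqq D_R\) satisfies \(u_E(\zeta^0)=0\). Note that \(B_r\subset E\subset B_R\). Define \(\eps>0\) by \((1+\eps)^2+2\eps=t\).

\emph{Step 1: real rotations.} Let \(A\) be a rotation which fixes \(\nu\), with \(\norm{A-I}\leq\tau\leq1\). For \(x\in E\) write \(Ax=(1-\tau)x+z\). Then \(z_d=\tau x_d\) and
\[\abs z^2\leq4\tau^2\abs x^2\leq-8\tau^2Rx_d=-8\tau Rz_d.\]
Thus \(z\in B_{4\tau R}\subset(4\tau R/r)E\), and \(AE\subset(1+4\tau R/r)E\).

Let \(\mathfrak g\) be the real span of the identity and of the skew-symmetric matrices which annihilate \(\nu\). By the above, there is \(s_0\in(0,1]\) such that \(e^XE\subset(1+\eps)E\) for all \(X\in\mathfrak g\) with \(\norm X\leq s_0\). Since \(\mathfrak g\) is closed under transposition, \eqref{eq:rules} gives, for these \(X\) and all \(\zeta\in Q\),
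\begin{equation}\label{eq:rotate}
u_E(e^X\zeta)\leq u_{(1+\eps)E}(\zeta)\leq u_{(1+\eps)^2E}(e^X\zeta).
\end{equation}

\emph{Step 2: imaginary rotations.} We claim that for every \(\delta>0\) there is \(\eta_0>0\) such that
\begin{equation}\label{eq:imag}
u_{(1+\eps)E}(e^{iY}\zeta^0)\geq-\delta\norm Y^2,\qquad Y\in\mathfrak g,\quad\norm Y\leq\eta_0.
\end{equation}
Let \(X\in\mathfrak g\) with \(\norm X=1\). The curve \(z\mapsto e^{zX}\zeta^0\) is holomorphic and lies in \(Q\). Hence
\[F(z)\coloneqq u_E(e^{zX}\zeta^0)-\delta\Re z^2,\qquad z=s+i\eta,\]
is continuous and subharmonic, with \(F(0)=0\). The function \(H_{B_R}(e^{zX}\zeta^0)\) is smooth and non-negative, and it vanishes for \(\eta=0\). Since \(u_E\leq H_{B_R}\), we get
\[F(s+i\eta)\leq C\eta^2-\delta s^2,\qquad\abs s,\abs\eta\leq1,\]
with \(C\) independent of \(X\). Choose \(\eta_0\in(0,1]\) with \(C\eta_0^2<\delta s_0^2\), and let \(0<\eta_1\leq\eta_0\).

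Suppose that \(F(s+i\eta_1)<0\) for all \(\abs s\leq s_0\). For small \(\kappa>0\), the function \(F+\kappa\eta\) is then negative on this segment and on the segments \(\{s=\pm s_0,\ \abs\eta\leq\eta_0\}\). It is also negative on \(\{\abs s\leq s_0,\ \eta=-\eta_2\}\) if \(0<\eta_2<\min\{\eta_0,\kappa/C\}\). As it vanishes at the origin, this contradicts the maximum principle. Hence \(F(s+i\eta_1)\geq0\) for some \(\abs s\leq s_0\), and so \(u_E(e^{sX}e^{i\eta_1X}\zeta^0)\geq-\delta\eta_1^2\). By the first inequality in \eqref{eq:rotate}, this proves \eqref{eq:imag} for \(Y=\eta_1X\). The case \(Y=0\) follows from monotonicity.

\emph{Step 3: adding a ball.} Choose a subspace \(\mathfrak p\subset\mathfrak g\) on which \(X\mapsto X\xi_0\) is a bijection onto \(\R^n\). For \(X,Y\in\mathfrak p\), the point \(\zeta=e^Xe^{iY}\zeta^0\) has
\[\zeta'=ie^Xe^{iY}\xi_0,\qquad\Re\zeta'=-e^X(\sin Y)\xi_0.\]
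Since \(\zeta'\) is a coordinate on \(Q\) near \(\zeta^0\), the inverse function theorem shows that these points, for small \(X\) and \(Y\), fill a neighborhood of \(\zeta^0\). They satisfy \(H_{B_r}(\zeta)\geq c\abs{\Re\zeta'}^2\geq c_1\norm Y^2\). We take \(\delta=\eps c_1\) and use \(tE\supset(1+\eps)^2E+2\eps B_r\). By \eqref{eq:rules}, \eqref{eq:rotate} and \eqref{eq:imag},
\[u_D(t\zeta)\geq u_{tE}(\zeta)\geq-\delta\norm Y^2+2\eps H_{B_r}(\zeta)\geq\eps H_{B_r}(\zeta)\]
for \(\zeta\) near \(\zeta^0\). This is the claim, with \(\rho=\eps r/t\).
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Let \(h_N\in\cH_N\) with \(\norm{h_N}_{L^2(\mu_N)}\leq1\). Then the functions \(h_N^{[N]}\) are locally uniformly bounded on \(\R^d\), with bounds independent of the choice of \(h_N\). Every locally uniform subsequential limit \(f\) belongs to \(\cA_p\) and satisfies \(\norm f_{L^2(\Hs)}\leq1\).
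\end{proposition}

\begin{proof}
Applying \eqref{eq:ballgrowth} to \(B_r\), we obtain
\begin{equation}\label{eq:normal}
\abs{h_N^{[N]}(y)}\leq C\exp\Bigl(\frac{\max\{y_d,0\}}r+\frac{\abs y^2}{2Nr^2}\Bigr),\qquad y\in\R^d.
\end{equation}
This gives the first assertion. The balls \(NB_r\) exhaust \(\Hs\), so Fatou's lemma shows that \(\norm f_{L^2(\Hs)}\leq1\). Thus \(f\) has a representation \eqref{eq:spectral}.

Let \(\xi_1=t\xi_0\), with \(\xi_0\) and \(t\) as in Lemma~\ref{lem:contact}. These points fill \(\R^n\setminus S_p\), except for the origin and at most one point on each ray. It therefore suffices to show that \(\alpha=0\) almost everywhere near \(\xi_1\). Rescaling by \(N+d\) instead of \(N\) changes neither the limit \(f\) nor the bound \eqref{eq:normal}. After relabeling we may thus assume that \(h_N\in\cH_{N-d}\) and \(\norm{h_N}_D\leq e^{\mathrm o(N)}\).

By Lemma~\ref{lem:contact}, \(u_D\geq H_{B_\rho}\) on a relatively compact neighborhood \(V\subset Q\) of \(\zeta_{\xi_1}\). By Lemma~\ref{lem:envelope} and the inclusion \(B_\rho\subset D\), the same inequality holds for \(\abs{\Re\zeta}\geq1/\rho\). Choose a smooth function \(\chi\colon Q\to[0,1]\) which equals one on \(\{\abs{\Re\zeta}\leq1/\rho\}\setminus V\), and which vanishes near \(\zeta_{\xi_1}\) and for \(\abs{\Re\zeta}\geq2/\rho\). Then
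\begin{equation}\label{eq:weights}
H_{B_\rho}\leq H_D\quad\text{on }Q,\qquad H_{B_\rho}\leq u_D\quad\text{on }\{\chi<1\}.
\end{equation}

Put \(a=2/\rho^2\). For \(\xi\in\R^n\) define a measure \(\lambda_\xi\) by
\[\int h\dd\lambda_\xi=\int_{\R^n}h(x',-1/N)\,e^{-iN\xi\cdot x'-aN\abs{x'}^2}\dd x'.\]
A Gaussian integration gives
\[\abs{\widehat\lambda_\xi(\zeta)}=\Bigl(\frac\pi{aN}\Bigr)^{n/2}e^{-\Re\zeta_d}\,e^{Nq_\xi(\zeta)},\qquad q_\xi(\zeta)\coloneqq\frac{\abs{\Re\zeta'}^2-\abs{\Im\zeta'-\xi}^2}{4a}.\]
Let \(Z\) be the closure of \(\{\chi>0\}\) in \(\C^d\). This is a compact subset of \(Q\cup\{0\}\) which does not contain \(\zeta_{\xi_1}\). On \(Z\) we have \(\abs{\Re\zeta'}^2\leq2\abs{\Re\zeta}(\abs{\Re\zeta}-\Re\zeta_d)\leq2aH_{B_\rho}(\zeta)\), and so
\[q_{\xi_1}(\zeta)-H_{B_\rho}(\zeta)\leq-\tfrac12H_{B_\rho}(\zeta)-\frac{\abs{\Im\zeta'-\xi_1}^2}{4a}.\]
The right side vanishes only if \(\Im\zeta'=\xi_1\) and \(\Re\zeta\) is a non-negative multiple of \(\nu\). On \(Q\cup\{0\}\) this means \(\zeta=\zeta_{\xi_1}\). By compactness, there are \(c>0\) and a neighborhood \(U\) of \(\xi_1\) such that \(q_\xi\leq H_{B_\rho}-c\) on \(Z\) for all \(\xi\in U\). In view of \eqref{eq:weights}, Proposition~\ref{prop:converse} applies with \(M=Ce^{-cN}\), and for large \(N\) we obtain
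\begin{equation}\label{eq:small}
\Bigl|\int h_N\dd\lambda_\xi\Bigr|\leq e^{-cN/2},\qquad\xi\in U.
\end{equation}

Let \(\beta\in C_c^\infty(U)\) and \(\tilde\beta(y')=\int\beta(\xi)e^{-i\xi\cdot y'}\dd\xi\). Then
\[N^{n-d/2}\int\beta(\xi)\Bigl(\int h_N\dd\lambda_\xi\Bigr)\dd\xi=\int_{\R^n}h_N^{[N]}(y',-1)\,e^{-a\abs{y'}^2/N}\tilde\beta(y')\dd y'.\]
The left side tends to zero by \eqref{eq:small}. Since \(a\geq1/(2r^2)\), the bound \eqref{eq:normal} shows that the integrand on the right is dominated by \(C\abs{\tilde\beta}\). Passing to the limit, we find
\[0=\int_{\R^n}f(y',-1)\tilde\beta(y')\dd y'=(2\pi)^n\int\alpha(\xi)e^{-\abs\xi}\beta(\xi)\dd\xi.\]
Hence \(\alpha=0\) almost everywhere on \(U\).
\end{proof}

\subsection{Recovery by a Kelvin Transform}
By definition, the frequencies in \(S_p\) can be approximated on each of the bodies \(D_R\). To pass from \(D_R\) to \(D\), we use a M\"obius map close to the identity.

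\begin{proposition}\label{prop:recovery}
For every \(f\) in a dense subspace of \(\cA_p\) there are \(h_N\in\cH_N\) such that \(h_N^{[N]}\to f\) locally uniformly on \(\R^d\) and
\[\limsup_{N\to\infty}\,\norm{h_N}_{L^2(\mu_N)}\leq\norm f_{L^2(\Hs)}.\]
\end{proposition}

\begin{proof}
We consider functions \eqref{eq:spectral} for which \(\alpha\) is bounded and vanishes outside a compact set \(\Sigma\) with \((1+\eps)^2\Sigma\subset S_p\) for some \(\eps>0\). They are dense in \(\cA_p\), since the sets \(sS_p\), \(s<1\), exhaust \(S_p\) up to a null set. Note that \(0\notin\Sigma\). Let \(\ell\) be the diameter of \(D\), and fix \(R\geq r\) so large that
\begin{equation}\label{eq:R}
\frac{\ell^2}{2R}\leq2\eps r,\qquad\Bigl(\frac{3R}r\Bigr)^{1/(1+\eps)}\frac\ell R\leq\frac12.
\end{equation}

\emph{Step 1: bending the boundary.} With \(\delta=1/(2R)\), put
\[q(x)=\abs{\delta x-\nu}^2,\qquad\kappa(x)=\frac{x-\delta\abs x^2\nu}{q(x)},\qquad\cT F=q^{1-d/2}\,F\circ\kappa.\]
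The map \(\kappa\) is the translation by \(-\delta\nu\), conjugated by the inversion in the unit sphere. Its Jacobian is \(q^{-d}\). The operator \(\cT\) is composed of two Kelvin transforms and a translation, so it maps entire harmonic functions to functions harmonic in \(\{\abs x<2R\}\). We have \(\abs\kappa^2=\abs x^2/q\). On \(\overline\Hs\) we also have \(q\geq1\) and
\begin{equation}\label{eq:bend}
\kappa_d(x)\leq-\delta\abs x^2/q(x)=-\delta\abs{\kappa(x)}^2.
\end{equation}
Thus \(\kappa(D)\subset B_R\). For \(x\in D\) we have \(x/q(x)\in D\), and \(-\delta\abs x^2\nu/q(x)\in\eps B_r\) by \eqref{eq:R}. Consequently,
\begin{equation}\label{eq:inclusion}
\kappa(D)\subset\bigl((1+\eps)D\bigr)\cap B_R\subset(1+\eps)D_R.
\end{equation}

\emph{Step 2: approximation on the bent body.} Let \(F_N(x)=N^{d/2}f(Nx)\) and \(M=\lceil N/(1+\eps)\rceil\). For \(\xi\in\Sigma\), continuity and compactness give
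\[u_{(1+\eps)D_R}\bigl(\tfrac NM\zeta_\xi\bigr)\leq u_{D_R}\bigl((1+\eps)^2\zeta_\xi\bigr)\leq-c.\]
By Lemma~\ref{lem:direct}, applied with \(M\) in place of \(N\), there is \(P\in\cH_M\) with \(\abs{F_N-P}\leq Ce^{-cN}\) on \((1+\eps)D_R\). By \eqref{eq:inclusion}, it follows that \(\norm{\cT F_N-\cT P}_D\leq Ce^{-cN}\).

\emph{Step 3: moving the pole back to infinity.} The norms \(\norm P_{L^2(B_r)}\) are bounded. For \(\abs x\leq R\) we have \(q\geq\frac14\) and \(\abs\kappa\leq2R\), so \eqref{eq:ballgrowth} gives \(\abs{\cT P}\leq CN^{d/2}(3R/r)^M\) there. Let \(h_N\in\cH_N\) be the Taylor polynomial of \(\cT P\) of degree \(N\) at the origin. The homogeneous component of degree \(k\) of a harmonic function bounded by one on \(B(0,R)\) is bounded by \(a_k^{1/2}(\abs x/R)^k\). Summing over \(k>N\) and using \eqref{eq:R}, we get
\[\norm{\cT P-h_N}_D\leq CN^d(3R/r)^M(\ell/R)^N\leq CN^d2^{-N}.\]
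Altogether,
\begin{equation}\label{eq:recover}
\norm{h_N-\cT F_N}_D\leq Ce^{-cN}.
\end{equation}

\emph{Step 4: norm and limit.} Since \(\abs\xi\) is bounded below on \(\Sigma\), \eqref{eq:bend} shows that \(\abs{\cT F_N(x)}\leq CN^{d/2}e^{-cN\abs x^2}\) on \(D\). As \(\mu_N(D)\leq e^{\mathrm o(N)}\), the region \(\abs x>\eta\) contributes \(\mathrm o(1)\) to \(\norm{\cT F_N}^2_{L^2(\mu_N)}\) for every fixed \(\eta>0\). For small \(\eta\), a change of variables bounds the remaining contribution by
\[\int_{D\cap B(0,\eta)}q^{2-d}\abs{F_N\circ\kappa}^2\omega\dd x\leq\norm{q^2\omega}_{D\cap B(0,\eta)}\,\norm f^2_{L^2(\Hs)}.\]
Letting \(\eta\to0\) and using \eqref{eq:recover}, we obtain the norm estimate. If \(y\in\Hs\), then \(y/N\in D\) for large \(N\), and \(N\kappa(y/N)\to y\). Hence \(h_N^{[N]}\to f\) pointwise on \(\Hs\). By Proposition~\ref{prop:compact} these harmonic functions form a normal family on \(\R^d\), and the identity theorem gives locally uniform convergence on \(\R^d\).
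\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let \(\Lambda f=\sum_jc_jf(y_j)\) be a finite linear combination of point evaluations on \(\R^d\). Then
\[\sum_{j,k}c_j\overline{c_k}\,N^{-d}K_N(y_j/N,y_k/N)=\max\bigl\{\abs{\Lambda h^{[N]}}^2:h\in\cH_N,\ \norm h_{L^2(\mu_N)}\leq1\bigr\}.\]
By Proposition~\ref{prop:compact}, the upper limit of this quantity is at most the squared norm of \(\Lambda\) on \(\cA_p\). By Proposition~\ref{prop:recovery}, the lower limit is at least this number. Polarization shows that the rescaled kernels converge pointwise to the reproducing kernel of \(\cA_p\). They are harmonic in \((a,b)\) and, by Proposition~\ref{prop:compact}, locally uniformly bounded. The convergence is therefore locally uniform.
\end{proof}

\section{Equidistribution and Examples}\label{sec:equi}

In this section we assume that the origin is an interior point of \(D\). Let \(e_1,e_2,\dots\) be a basis of the harmonic polynomials consisting of homogeneous polynomials, ordered by degree and orthonormal on the unit sphere. Put
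\[G_N(D)\coloneqq\det\Bigl(\int_De_i\overline{e_j}\dd x\Bigr)_{i,j\leq m_N},\qquad\ell_N\coloneqq\sum_{j\leq m_N}\deg e_j\sim\frac{2N^d}{d\,(n-1)!}.\]
By homogeneity,
\begin{equation}\label{eq:scaling}
G_N(sD)=s^{2\ell_N+dm_N}G_N(D).
\end{equation}

\subsection{The Limiting Measure}
To integrate \eqref{eq:limit} over the boundary, we have to exclude a concentration of mass near edges and other singular points. This is achieved by \eqref{eq:scaling}.

\begin{lemma}\label{lem:mass}
The measure \(\mu_D\) has total mass one. Moreover, let \(V\) be open and let \((\mu_N)\) be admissible, with \(\mathrm d\mu_N=\omega\dd x\) on \(D\cap V\), where \(\omega\) is independent of \(N\) and is continuous and positive at almost every point of \(V\cap\partial D\). Then
\[\liminf_{N\to\infty}\frac1{m_N}\int_VK_N(x,x)\dd\mu_N(x)\geq\mu_D(V).\]
\end{lemma}

\begin{proof}
We use the coordinates \(x=(1-\tau/N)p\), with \(p\in\partial D\) and \(0<\tau<N\). Then
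\begin{equation}\label{eq:polar}
N^{-n}K_N(x,x)\,\omega(x)\dd x=N^{-d}K_N(x,x)\,\omega(x)(1-\tau/N)^n(p\cdot\nu)\dd\tau\dd\sigma(p).
\end{equation}
By Theorem~\ref{thm:boundary}, for almost every \(p\in V\cap\partial D\) and every \(\tau>0\), the density on the right converges to
\[\frac{p\cdot\nu}{(2\pi)^n}\int_{S_p}2\abs\xi\,e^{-2\tau\abs\xi\,p\cdot\nu}\dd\xi.\]
The integral of this expression over \(\tau>0\) is \((2\pi)^{-n}\abs{S_p}\). In particular, the case of the volume measure shows that \(\abs{S_p}\) is measurable in \(p\). Since \(m_N\sim2N^n/n!\), the second assertion follows from Fatou's lemma.

To compute the total mass, take \(\mu_N\) to be the volume measure on \(D\) and \(V=\R^d\). The integral of \eqref{eq:polar} is then \(N^{-n}m_N\), so we only have to justify passing to the limit under the integral sign. The mean value property gives \(K_N(x,x)\leq C\dist(x,\partial D)^{-d}\leq C(N/\tau)^d\). Hence dominated convergence applies on \(\{\tau\geq\eta\}\) for every \(\eta>0\).

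For the remaining layer, put \(s=1-\eta/N\) and let \(\lambda_j\in(0,1]\) be the eigenvalues of the form \(\int_{sD}\abs h^2\dd x\) with respect to \(\int_D\abs h^2\dd x\) on \(\cH_N\). By \eqref{eq:scaling}, for large \(N\),
\[\int_{D\setminus sD}K_N(x,x)\dd x=\sum_j(1-\lambda_j)\leq-\sum_j\log\lambda_j=(2\ell_N+dm_N)\log\frac1s\leq C\eta N^n.\]
Letting first \(N\to\infty\) and then \(\eta\to0\) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Part (i) follows from Lemma~\ref{lem:mass} and the portmanteau theorem.

For (ii), let \(1\leq L_N\leq e^{\mathrm o(N)}\) be such that \(\norm h_D\leq L_N\norm h_{X_N}\) on \(\cH_N\). Let \(V\) be an open set with compact closure in \(U\). Define \(\mu_N\) to have density \(1\) on \(D\cap V\) and density \(N^{4d}L_N^2\) on \(D\setminus V\). By \eqref{eq:Nikolskii} this sequence is admissible.

Let \(W\subset\cH_N\) be the subspace of polynomials which vanish on \(X_N\cap U\). If \(h\in W\) and \(\norm h_{L^2(\mu_N)}=1\), then \eqref{eq:Nikolskii}, applied at the points of \(X_N\setminus U\), gives
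\[\norm h_D\leq CL_NN^d\norm h_{L^2(D\setminus V)}\leq CN^{-d}.\]
We compute \(K_N\) in an orthonormal basis which extends one of \(W\). Since the codimension of \(W\) is at most \(\#(X_N\cap U)\),
\[\int_VK_N(x,x)\dd\mu_N(x)\leq\#(X_N\cap U)+Cm_NN^{-2d}.\]
We now apply Lemma~\ref{lem:mass} and let \(V\) increase to \(U\).

Finally, the Lagrange basis of \(\cH_N\) associated with a Fekete set is bounded by one on \(D\), by Cramer's rule and maximality. Thus (ii) applies with \(L_N=m_N\). As a Fekete set has exactly \(m_N\) points, (iii) follows from the portmanteau theorem.
\end{proof}

\subsection{The Harmonic Transfinite Diameter}
Let \(V_N(D)\) be the maximum of \(\abs{\det(e_i(x_j))}\) over \(x_1,\dots,x_{m_N}\in D\). For a convex body \(E\) with frequency sets \(S_p\), put
\[I(E)\coloneqq\frac{d\,(n-1)!}{2(2\pi)^n}\int_{\partial E}\int_{S_p}\abs\xi\dd\xi\dd\sigma(p).\]

\begin{proposition}\label{prop:diameter}
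For every convex body \(D\), the following limits exist and coincide:
\[\lim_{N\to\infty}\frac{\log V_N(D)}{\ell_N}=\lim_{N\to\infty}\frac{\log G_N(D)}{2\ell_N}=\lim_{T\to\infty}\Bigl(\log T-\int_0^TI(D+s\B)\dd s\Bigr).\]
\end{proposition}

\begin{proof}
The integral of \(\abs{\det(e_i(x_j))}^2\) over \(D^{m_N}\) equals \(m_N!\,G_N(D)\). Applying \eqref{eq:Nikolskii} in each variable, we get \(2\log V_N=\log G_N+\mathcal O(m_N\log N)\). It thus suffices to consider
\[\Phi_N(s)\coloneqq\frac{\log G_N(D+s\B)}{2\ell_N}.\]
Let \(K_N^s\) be the kernel for the volume measure on \(D+s\B\). By the coarea formula, \(\Phi_N\) is locally Lipschitz, and for almost every \(s\)
\[\Phi_N'(s)=\frac1{2\ell_N}\int_{\partial(D+s\B)}K_N^s(p,p)\dd\sigma(p).\]
For fixed \(s>0\), every boundary point of \(D+s\B\) lies on an interior ball of radius \(s\), so \(K_N^s(p,p)\leq C_sN^d\) by \eqref{eq:ballgrowth}. Theorem~\ref{thm:B} then shows that the right side tends to \(I(D+s\B)\). Next, differentiating \eqref{eq:scaling} for the body \(D+s\B\) with respect to the dilation factor gives
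\[\int_{\partial(D+s\B)}K_N^s(p,p)\,(p\cdot\nu)\dd\sigma(p)=2\ell_N+dm_N.\]
Since \(p\cdot\nu\geq c\), the derivatives \(\Phi_N'\) are uniformly bounded. Therefore
\[\Phi_N(T)-\Phi_N(0)\longrightarrow\int_0^TI(D+s\B)\dd s.\]
Finally, \(T\B\subset D+T\B\subset(T+C)\B\) and \(\log G_N(\B)=\mathrm o(\ell_N)\). By \eqref{eq:scaling}, all limit points of \(\Phi_N(T)\) lie between \(\log T\) and \(\log(T+C)\). The result follows as \(T\to\infty\).
\end{proof}

\subsection{Regularity and Examples}
Suppose now that \(\partial D\) is \(C^2\)-smooth with positive curvature. For \(\zeta\in Q\) with \(\abs{\Re\zeta}=1\), put
\[\varrho(\zeta)\coloneqq\sup\{s>0:u_D(s\zeta)<H_D(s\zeta)\}.\]
Then \(S_p=\{\xi\in\nu^\perp:0<\abs\xi<\varrho(\zeta_\xi/\abs\xi)\}\).

\begin{lemma}\label{lem:continuity}
The function \(\varrho\), and hence the density of \(\mu_D\), is positive and continuous. Both are \(\alpha\)-H\"older continuous if \(\partial D\) is \(C^{2,\alpha}\)-smooth.
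\end{lemma}

\begin{proof}
By Lemma~\ref{lem:envelope} and the existence of interior tangent balls of a fixed radius, \(\varrho\) is bounded above and away from zero. The support function of \(D\) is \(C^2\)-smooth away from the origin, and its Hessian is positive definite on the tangent spaces of the unit sphere. Given \(\delta>0\), the function \((1+\delta)H_D-H_D\circ A\) is therefore convex for all rotations \(A\) close to the identity. In the \(C^{2,\alpha}\) case one can take \(\delta=C\norm{A-I}^\alpha\). Adding \(u_D\circ A\) to this function, we obtain a competitor for \((1+\delta)D\). Hence
\[0\leq(H_D-u_D)((1+\delta)\zeta)\leq(H_D-u_D)(A\zeta),\qquad\zeta\in Q,\]
and so \(\varrho(\zeta)\leq(1+\delta)\varrho(A\zeta)\). The claim follows, since \(SO(d)\) acts transitively on \(\{\zeta\in Q:\abs{\Re\zeta}=1\}\).
\end{proof}

At the poles of a body of revolution the obstacle problem can be solved explicitly, and the planar conformal map reappears.

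\begin{proposition}\label{prop:pole}
Let \(D=\{x:x_d+i\abs{x'}\in\mathcal M\}\) have analytic, positively curved boundary, where the convex body \(\mathcal M\subset\C\) is symmetric about the real axis. Let \(\psi\) map \(\{\abs w>1\}\) conformally onto \(\C\setminus\mathcal M\), with \(\psi(\infty)=\infty\) and \(\psi'(\infty)>0\). At the poles \(p_\pm=(0,\psi(\pm1))\) we have
\[S_{p_\pm}=\{\xi:0<\abs\xi<1/\psi'(\pm1)\}.\]
\end{proposition}

\begin{proof}
By reflection it suffices to treat \(p_+\). Put \(H(\tau)=\max_{z\in\mathcal M}\Re(z\tau)\) and \(\tau(w)=1/(w\psi'(w))\). For \(\abs w=1\), the number \(w\psi'(w)\) is an outer normal at \(\psi(w)\), so the maximum defining \(H(\tau(w))\) is attained at \(z=\psi(w)\). The argument of \(\tau(w)\) is strictly monotone on the circle. Hence \(\tau\) maps \(\{\abs w>1\}\cup\{\infty\}\) conformally onto a domain \(\Sigma\) which is star-shaped about \(0\). Define
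\[v(\tau(w))=\Re\bigl(\psi(w)\tau(w)\bigr)-\log\abs w\quad\text{on }\Sigma,\qquad v=H\quad\text{on }\C\setminus\Sigma.\]
On \(\Sigma\setminus\{0\}\), the function \(v\) is harmonic and \(\mathrm dv=\Re(\psi\dd\tau)\). Thus \(v\) agrees with \(H\) to first order on \(\partial\Sigma\). It follows that \(v\) is subharmonic on \(\C\), with \(v=\log\abs\tau+\mathcal O(1)\) at zero. For \(s\tau=\tau(w)\in\Sigma\) we have \(\frac{\mathrm d}{\mathrm ds}\bigl(v(s\tau)/s\bigr)=s^{-2}\log\abs w>0\), and so \(v<H\) on \(\Sigma\).

On \(Q\) we have \(\abs{\Im\zeta_d}\leq\abs{\Re\zeta'}\), by Bessel's inequality for the orthogonal vectors \(\Re\zeta\) and \(\Im\zeta\). Therefore \(H(\zeta_d)\leq H_D(\zeta)\), and \(\zeta\mapsto v(\zeta_d)\) is a competitor for \(D\). This gives \(u_D(\zeta_\xi)=H_D(\zeta_\xi)\) for \(\abs\xi\geq\tau(1)\).

Conversely, let \(e\) be a unit tangent vector at \(p_+\). Then \(H_D(\tau\zeta_e)=H(\tau)\). The function \(u_D(\tau\zeta_e)-v(\tau)\) is subharmonic and bounded on \(\Sigma\setminus\{0\}\), and it is non-positive on \(\partial\Sigma\). Hence \(u_D(\tau\zeta_e)\leq v(\tau)<H_D(\tau\zeta_e)\) for \(0<\tau<\tau(1)\).
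\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We apply Proposition~\ref{prop:pole} to \(\psi(w)=w+\eps w^{-2}\) with small \(\eps>0\). The density of \(\mu_D\) is continuous by Lemma~\ref{lem:continuity}, and the ratio of its values at \(p_+\) and \(p_-\) is
\begin{equation}\label{eq:ratio}
\Bigl(\frac{1+2\eps}{1-2\eps}\Bigr)^n=1+4n\eps+\mathcal O(\eps^2).
\end{equation}
Write \(t=\cos\theta=x_d/\abs x\). The boundary of \(D\) is given by \(\abs x=1+\eps\cos3\theta+\mathcal O(\eps^2)\), where the error term is smooth. We decompose \(\cos3\theta=Y_1+Y_3\) into spherical harmonics of degrees one and three, with \(Y_3=4\bigl(t^3-\frac{3t}{d+2}\bigr)\). The harmonic function
\[\abs x^{2-d}+\eps(d-2)\sum_{l=1,3}Y_l\,\abs x^{2-d-l}\]
equals \(1+\mathcal O(\eps^2)\) on \(\partial D\), in every \(C^k\)-norm. By Schauder estimates, it agrees with the equilibrium potential of \(D\) up to \(\mathcal O(\eps^2)\) in \(C^1\). Taking normal derivatives, we find that the density of the equilibrium measure is proportional to \(1+\eps\sum_l(l-1)Y_l+\mathcal O(\eps^2)\). As \(Y_3=\pm4n/(n+3)\) at the poles, the ratio of its values there is
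\[1+\frac{16n}{n+3}\,\eps+\mathcal O(\eps^2).\]
For \(n\geq2\) and small \(\eps\) this differs from \eqref{eq:ratio}. Both densities are continuous, so the two measures are different.

For the second statement, let \(D\) be the ellipsoid obtained by stretching \(\B\) by a factor \(L>1\) along one axis. It is classical that every polynomial of degree at most \(N\) agrees on the boundary of an ellipsoid with an element of \(\cH_N\). By the maximum principle, the Fekete sets of \(\B\) can be chosen on the sphere, and their images under the stretching satisfy the hypothesis of Corollary~\ref{cor:C}(ii) for \(D\). Hence \(\mu_D\) is the image of the uniform measure \(\mu_\B\). By Lemma~\ref{lem:continuity}, at a point \(p\) of the equator the volume of \(S_p\) is therefore \(1/L\) times that of the unit ball of \(\R^n\).

On the other hand, let \(e\) be a unit tangent vector at \(p\) orthogonal to the long axis. Then \(H_D(\tau\zeta_e)=\abs\tau\) for \(\tau\in\C\), and \eqref{eq:line} gives \(u_D(s\zeta_e)\leq1+\log s<s\) for \(0<s<1\). Thus \(\varrho(\zeta_e)\geq1\). Since \(\varrho\) is continuous, \(S_p\) is not a ball, even up to a null set.
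\end{proof}

\end{document}
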